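# Interpolation is undecidable for four-valued logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomet and Égré proved that the strict-tolerant logic ST is the relational product of K₃ and LP. They asked for which other truth tables this holds, and when the connecting formula can be a Craig interpolant. We show that for finite-valued logics in general neither question has an effective answer. It is undecidable whether a four-valued logic, given by its truth tables, has interpolation. It is undecidable whether a five-valued strict-tolerant logic is the product of its strict and tolerant parts. Deductive interpolation is also undecidable for the quasivariety generated by a finite algebra. All three problems are Π⁰₁-complete. The first two remain so in the presence of a conjunction and truth constants, and become decidable when a disjunction is present as well.

## 1. Introduction

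All algebras have finitely many operations, given by tables. Let **A** be a finite algebra of truth values and let S ⊆ T ⊆ A. Write Γ ⊨_ST Δ if every valuation sending Γ into S sends some member of Δ into T. Write ⊨_S for ⊨_SS, and likewise for T.

- (**A**, S, T) has the **product property** if, for all finite Γ, Δ with Γ ⊨_ST Δ, there is a *connecting formula* φ with Γ ⊨_S φ and φ ⊨_T Δ.
- It has **split interpolation** if every valid α ⊨_ST β has a connecting formula whose variables occur in both α and β.
- A matrix (**A**, D) has **interpolation** if (**A**, D, D) has split interpolation. This is Craig's property for the consequence relation, also called deductive interpolation.

### Previous results

For the Strong Kleene tables, with S = {1} and T = {½, 1}, Milne [8] proved split interpolation (see also Přenosil [11]), and Blomet and Égré [3] proved the product property. Blomet [2] then settled split interpolation for the sixteen Boolean normal monotonic three-valued schemes.

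The known general results are positive. Every two-valued calculus with implication has interpolation (Dywan and Stępień [5]). Interpolation is decidable for finite lattice-based logics with an implication (Baaz and Lolić [1]). Amalgamation, and hence deductive interpolation, is decidable for finitely generated congruence-distributive varieties that have the congruence extension property and whose finitely subdirectly irreducible members are closed under subalgebras (Fussner and Metcalfe [6]).

Undecidability is known for other properties of finite algebras, using algebras that grow with the simulated machine (McKenzie [7], Moore [10]). It is also known for equivalence of *non-deterministic* finite matrices (Caleiro, Filipe and Marcelino [4]). To my knowledge, the decision problem for interpolation in ordinary finite matrices had not been settled, even with the number of values unrestricted.

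### New results

A *conjunction* for (**A**, D) is an operation ∧ such that a ∧ b ∈ D exactly when a, b ∈ D.

**Theorem A.** *Deciding whether a four-valued matrix has interpolation is Π⁰₁-complete. More precisely, from a counter machine P as in §2 one can compute a four-valued matrix with one designated value, a conjunction, and constants for truth and falsity, such that:*

1. *If P does not halt, then for every formula φ and variable z there is a formula in the remaining variables of φ that is true exactly when φ is true for all values of z.*
2. *If P halts, there are α ⊨ β, with α satisfiable, β refutable and some variables shared, such that the set of all consequences of α in the shared variables does not entail β.*

In case 1, eliminating the unshared variables of the conclusion gives a single interpolant for any set of premises. In case 2 there is not even an infinite set of interpolants. The theorem therefore does not depend on which of the usual formulations of interpolation for ⊨ is chosen. Taking S = T shows that split interpolation is undecidable too.

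**Theorem B.** *Deciding whether a five-valued (**A**, S, T) has the product property is Π⁰₁-complete, already for S = {1} and T = {½, 1}.*

The phenomenon persists when equality is available. For equations, write Σ ⊨_**A** ε if every solution of Σ in **A** solves ε. For finite **A** this is consequence in the quasivariety generated by **A**. It has *deductive interpolation* if, whenever Σ ⊨_**A** ε, there is a set Π of equations in the shared variables with Σ ⊨_**A** Π and Π ⊨_**A** ε.

**Theorem C.** *Deciding whether the quasivariety generated by a finite algebra has deductive interpolation is Π⁰₁-complete, already for operations of arity at most two.*

Duplicating a truth value does not change consequence, so Theorems A and B hold for every larger fixed number of values. They also imply that no computable function of the tables bounds the number of variables in a smallest counterexample. In §6 we show that a disjunction restores such a bound, and we determine exactly which expansions of the Strong Kleene tables keep the product property.

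### The idea

A formula describes a path of length n, together with a fact that can be detected only with the help of an unshared variable. Without that variable, the fact can be expressed only by a formula that runs a counter machine along the path until a counter reaches the far end. Interpolants therefore exist for all n exactly when the counters are unbounded.

Comparing a family that describes paths with a family that computes on them is an idea from Shmueli's undecidability proof for Datalog equivalence [12]. Sending ill-formed computations to an absorbing element follows McKenzie [7]. We prove Theorem C first, since it shows the mechanism without the coding needed to fit it into four values.

## 2. Preliminaries

A *machine* P has states 1, …, N and three counters. It starts in state 1 with all counters zero. Each state q is either halting or carries one instruction of one of two kinds:

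- increment counter j and go to q′;
- if counter j is zero go to q′, and otherwise decrement it and go to q″.

Whether a two-counter machine halts from zero counters is Σ⁰₁-complete [9]. Insert an increment of a third counter at the start and before each instruction. We may then restrict attention to machines whose first instruction is an increment and which **either halt or have an unbounded counter**.

All three problems are in Π⁰₁. The formulas in a given finite set of variables define finitely many functions, and these can be computed by closing the projections under the operations. So it is decidable whether a given finite inference has an interpolant. The same holds for connecting formulas, since all their variables outside Γ ∪ Δ can be identified with one variable. Counterexamples can therefore be enumerated. (In Theorem C it suffices to consider finite Σ, by compactness.) It remains to reduce non-halting to each problem.

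## 3. Finite algebras: proof of Theorem C

The algebra **E** has elements ⊥, ⊤, ∗ and three sorts of *keyed* elements:

- *dominoes* (κ; a, b);
- *tracks* [κ; a];
- *configurations* ⟨κ; q, d⟩.

Here the *key* κ and the entries a, b are bits, q is a state, and d = (d₁, d₂, d₃) is a triple of bits. The constants of the language are ⊥ and ⊤. The other operations are listed below. **Every value not listed is ⊥.**

- ⊤ ∧ ⊤ = ⊤.
- is_e(e) = ⊤, with one operation for each element e ≠ ⊥.
- key_κ(e) = ⊤ if e has key κ.
- start(∗, (κ; 0, b)) = [κ; b].
- step([κ; a], (κ; a, b)) = [κ; b].
- end([κ; 1]) = ⊤.
- launch((κ; 0, b)) = ⟨κ; 1, (0,0,0)⟩.
- inc_q(⟨κ; q, d⟩, (κ; d_j, b)) = ⟨κ; q′, d^{j←b}⟩.
- dec_q(⟨κ; q, d⟩, (κ; b, d_j)) = ⟨κ; q″, d^{j←b}⟩.
- zero_q(⟨κ; q, d⟩) = ⟨κ; q′, d⟩ if d_j = 0.
- exit_j(⟨κ; q, d⟩) = ⊤ if d_j = 1, for j = 1, 2, 3.

The operation inc_q is present when q carries an increment, and dec_q and zero_q are present when q carries a test. In these three, j, q′ and q″ come from the instruction. The notation d^{j←b} means d with its jth entry replaced by b. Every operation returns ⊥ if some argument is ⊥.

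A *polynomial* of **E** is a term in which arbitrary elements may occur as constants.

**Lemma 1.** *Suppose P does not halt. Let X be a nonempty set of assignments, and let t be a polynomial with a constant value other than ⊥ on X. For each variable y of t there is a term ρ that contains y, uses only variables of t, and equals ⊤ throughout X.*

*Proof.* No subterm of t takes the value ⊥ on X. If y has a constant value e on X, take is_e(y). Otherwise y is keyed throughout X, since an argument place that accepts an unkeyed value accepts no other value. If its key is constantly κ, take key_κ(y).

Assume the key of y varies on X. Starting at an occurrence of y, climb through operations with keyed outputs for as long as possible, reaching a subterm s. These operations preserve the key, so the key of s varies. Hence s ≠ t, and the operation o applied to s is end or some exit_j. Thus o(s) = ⊤ on X.

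Every subterm of s has the same varying key, except for a first argument of start. So the only constant that can occur in s is ∗ in that place. If it does not occur, take ρ = o(s). Otherwise, since no operation outputs a domino,

o(s) = end(step(… step(start(∗, y₁), y₂) …, y_n))

for variables y₁, …, y_n that include y. At each point of X we then have

y_i = (κ; a_{i−1}, a_i) for 1 ≤ i ≤ n, with a₀ = 0 and a_n = 1.  (1)

Run P until some counter j first reaches n, and build a term along the run, beginning with launch(y₁). For an increment from c to c+1, apply inc_q with y_{c+1}. For a decrement from c to c−1, apply dec_q with y_c. For a successful zero test, apply zero_q. When P is in configuration (q, c₁, c₂, c₃), the term built so far has value

⟨κ; q, (a_{c₁}, a_{c₂}, a_{c₃})⟩.  (2)

Finally apply exit_j. The result equals ⊤ on X. It contains every y_i, because counter j has climbed from 0 to n. ∎

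**If P does not halt, interpolation holds.** Suppose Σ ⊨_**E** t ≈ t′. Let **y** be the shared variables and **z** the other variables of t ≈ t′. Let U be the set of assignments to **y** under which t ≈ t′ holds for all values of **z**. Every solution of Σ restricts to a member of U. So it suffices to find, for each v ∉ U, an equation in **y** that holds on U and fails at v.

Choose **e** with t(v, **e**) ≠ t′(v, **e**). By symmetry, assume t(v, **e**) ≠ ⊥. Let g be the conjunction of the terms is_{v(y)}(y) over those y with v(y) ≠ ⊥, the empty conjunction being ⊤. Put X = {u ∈ U : g(u) = ⊤}. If X is empty, take the equation g ≈ ⊥.

Suppose X is nonempty. No variable of t(**y**, **e**) is ⊥ at v, so for u ∈ X,

t′(u, **e**) = t(u, **e**) = t(v, **e**) ≠ ⊥.

Since t′(v, **e**) differs from this value, t′(**y**, **e**) contains a variable y with v(y) = ⊥. Lemma 1 gives a term ρ that contains y and equals ⊤ on X. The equation g ∧ ρ ≈ g holds on U and fails at v.

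**If P halts, interpolation fails.** Choose n larger than every counter value in the run, and put

χ(z) = end(step(… step(start(z, y₁), y₂) …, y_n)).

Let X be the set of all assignments of the form (1). The equation χ(x) ≈ ⊤ holds exactly when x = ∗ and **y** ∈ X. Hence

χ(x) ≈ ⊤ ⊨_**E** χ(z) ≈ is_∗(z).

The conclusion fails when z = ∗ and all y_i = ⊥.

Regard a₀, …, a_n as functions on X. They are pairwise distinct. We claim that a term in **y** which is nowhere ⊥ on X is variable-free, or is a variable, or has the value (2) for some configuration of the run.

The proof is by induction. Variable-free terms have values in {⊥, ⊤}. By the induction hypothesis no argument is ∗ or a track, so start, step and end cannot be applied. The operations ∧, is_e and key_κ can be applied only to variable-free terms, since the other terms are keyed and κ varies. The operation launch yields the initial configuration. Now consider an argument of the form (2).

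- Applying inc_q with y_i requires a_{i−1} = a_{c_j}, so i = c_j + 1.
- Applying dec_q with y_i requires a_i = a_{c_j}, so c_j = i ≥ 1.
- Applying zero_q requires c_j = 0.

In each case the result represents the next configuration. Applying exit_j would require c_j = n, which never happens. This proves the claim.

Suppose an equation in **y** holds on X and fails when all y_i = ⊥. One side is then variable-free with value ⊤. The other side contains a variable and equals ⊤ on X, contrary to the claim. So no set of equations interpolates, and Theorem C is proved. ∎

## 4. Four values: proof of Theorem A

With four values, a truth value can no longer store a machine state. Instead, a subformula will output a single bit, and the configuration will be encoded in *which Boolean function* that bit is.

### 4.1. Boolean polynomials

Identify Boolean functions with multilinear polynomials over F₂. A *tuple* is a list of variables and constants 0, 1, with repetitions allowed. A *block* is a tuple of length six. Put

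L = N + 27, M = 2L + 49, K = M + 13.

For blocks a, b and an M-tuple w, define

ψ(a) = a₁a₂a₃ + a₄a₅a₆,

π(b) = b₁b₂ + b₂b₃ + b₃b₄ + b₄b₅ + b₅b₆,

E(a, b, w) = ψ(a) + π(b) + w₁ + ⋯ + w_M.

The equation E(a, b, w) = 0 will serve as an edge from a to b.

Let m be an L-tuple. Let r = (r₀, r₁, r₂, r₃) consist of four blocks, with entries r[1], …, r[24]. For a state q, define

Φ_q(m, r) = Σ_{i=3}^{L} m₁m₂⋯m_i + Σ_{i=1}^{24} m_{3+i} r[i] + m_{27+q}.

This polynomial is symmetric in m₁, m₂, m₃.

**Lemma 2.**

(a) *Let m consist of distinct variables, and let r consist of variables outside m. If Φ_q(m, r) = Φ_{q′}(m′, r′) for arbitrary tuples m′, r′, then q′ = q, r′ = r, and m′ equals m up to a permutation of its first three entries.*

(b) *If a consists of six distinct variables, then ψ(a) is not of the form Φ_q(m′, r′).*

(c) *The constant 1 is of the form Φ₁(m′, r′) for tuples of constants.*

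*Proof.* (a) Monomials of degree at least three come only from the first sum. Comparing degree L shows that m′ is a permutation of m. Comparing degree i then gives {m′₁, …, m′_i} = {m₁, …, m_i} for all i ≥ 3. So m′_i = m_i for i ≥ 4.

The monomial m_{3+i} r[i] occurs on the left, so it equals some m_{3+k} r′[k] on the right. Its only variable from m is m_{3+i}. Hence k = i and r′[i] = r[i]. The remaining linear terms give q′ = q.

(b) The monomials of degree at least three in Φ_q(m′, r′) are products of initial segments of m′. Of any two, one divides the other. This fails for ψ(a).

(c) Set m′₂₈ = 1 and all other entries to 0. ∎

### 4.2. The matrix

The truth values are 0, 1, ⊥, ∗. Only 1 is designated, and "true" means "has value 1". The *mark* of ∗ is the bit 1, and the mark of every other value is 0.

A *gate* has at most two *state slots* and finitely many *data slots*. It is specified by an *input* polynomial, a *guard* and an *output* polynomial, all evaluated at the marks of its data arguments. If the guard holds and every state argument equals the input, the gate returns the output. Otherwise it returns ⊥.

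For a K-tuple p, let m(p) be its first L entries and u(p) its next six. Write p ≠ 0 to mean that some entry of p is 1. The gates are as follows.

| Gate | State slots | Data | Input | Guard | Output |
|---|---|---|---|---|---|
| ∧ | 2 | none | 1 | none | 1 |
| test_R | 0 | x | – | x ∈ R | 1 |
| start | 0 | z, p | – | z = 0 or p ≠ 0 | ψ(u(p)) |
| step | 1 | a, b, w | ψ(a) | E(a,b,w) = 0 | ψ(b) |
| launch | 0 | p | – | p ≠ 0 | Φ₁(m(p), (u(p),u(p),u(p),u(p))) |
| inc_q | 1 | m, r, b, w | Φ_q(m,r) | E(r_j,b,w) = 0 | Φ_{q′}(m, r^{j←b}) |
| dec_q | 1 | m, r, b, w | Φ_q(m,r) | E(b,r_j,w) = 0 | Φ_{q″}(m, r^{j←b}) |
| zero_q | 1 | m, r | Φ_q(m,r) | r_j = r₀ | Φ_{q′}(m,r) |
| exit_{q,j,s} | 1 | m, r, m′, r′ | Φ_q(m,r) | ψ(r_j) = Φ_s(m′,r′) | 1 |

There is a test gate for every R ⊆ {0,1}^{K−1}. There is an exit gate for all states q, s and each j ∈ {1,2,3}. The gates inc_q, dec_q and zero_q correspond to instructions as in §3. The single slot z of start is its *trigger*.

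The connectives are all operations obtained from gates by freezing any set of data slots to marks 0 or 1, with one exception: **a trigger may not be frozen to 1.** This is a finite set of connectives, computable from P.

The gate ∧ is a conjunction. The tests express every condition on the marks of fewer than K variables, including constant truth and falsity. Let mark(x) be a test saying that x has mark 1.

No connective returns ∗. So a data argument that is not a variable may be removed, and its slot frozen to 0, without changing any value or adding variables. We assume this is always done. A formula is then a tree of gates, each carrying a tuple of data, possibly with *state variables* at the leaves. A formula consisting of one variable counts as a state variable. Inside polynomials, a variable stands for its mark.

The *demand* of a node is the input of its parent, or 1 if the node is the root. The *constraints* of a formula are of two kinds:

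- the guard of each gate;
- the *link* of each node, which says that its output equals its demand. For a state variable, the link says that its truth value equals its demand.

By induction on the tree, **a formula is true exactly when all its constraints hold**.

The link of a gate and the guard of an exit gate each involve at most 2(L+24) < M variables. Every guard other than those of start and launch involves fewer than K variables.

### 4.3. If the machine does not halt

**Lemma 3 (certificates).** *Suppose P does not halt, and consider an occurrence of start(z, p) in a formula φ. There is a formula ρ in the variables of φ, with no start gates and no state variables, such that:*

(a) *if ρ is true, then p ≠ 0;*

(b) *if p ≠ 0, and all step guards and all links of gates in φ hold, then ρ is true.*

*Proof.* Follow the tree from the occurrence toward the root through as many consecutive step gates as possible. Suppose there are n ≥ 0 of them, with data (a^i, b^i, w^i) for 1 ≤ i ≤ n. Put b⁰ = u(p).

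The links give ψ(b^{i−1}) = ψ(a^i). Since E(a, b, w) depends on a only through ψ(a), the hypotheses of (b) imply

E(b^{i−1}, b^i, w^i) = 0 for 1 ≤ i ≤ n.  (3)

The last node reached does not have a step gate as its parent. By Lemma 2(c), its demand can be written as Φ_s(m′, r′). Its link is therefore

ψ(b^n) = Φ_s(m′, r′).  (4)

Run P until some counter j first equals n. Beginning with launch(p), apply the gate for each step of the run. Represent the configuration (q, c₁, c₂, c₃) by

Φ_q(m(p), (b⁰, b^{c₁}, b^{c₂}, b^{c₃})),

and use w^i whenever a counter moves between i−1 and i. Finish with the exit gate whose guard is (4). Call the result ρ.

All links of ρ hold identically, as do its zero guards. Its remaining guards are p ≠ 0, instances of (3), and (4). This gives both (a) and (b). ∎

*Proof of Theorem A(1).* If z occurs as a state variable in φ, then φ is not true when z = ⊥, and we take constant falsity. Otherwise φ depends on z only through its mark.

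Obtain φ₀ by freezing every occurrence of z to 0. Obtain φ₁ by freezing z to 0 in triggers and to 1 elsewhere.

When z has mark 0, φ is equivalent to φ₀. When z has mark 1, φ is true exactly when φ₁ is true and p ≠ 0 holds for each start gate whose trigger was z. Here p is the data tuple of that gate in φ₁. Let ρ₁, …, ρ_k be the certificates of these occurrences in φ₁. By Lemma 3, the required formula is

φ₀ ∧ φ₁ ∧ ρ₁ ∧ ⋯ ∧ ρ_k. ∎

### 4.4. If the machine halts

Choose n larger than every counter value in the run. Take pairwise disjoint tuples of distinct variables:

- a K-tuple p;
- blocks u¹, …, u^{n−1};
- M-tuples w¹, …, w^n.

Let V be the set of all these variables. Put u⁰ = u(p) and u^n = (1,1,1,0,0,0), so that ψ(u^n) = 1 and π(u^n) = 0. Define

e_i = E(u^{i−1}, u^i, w^i),

X = {ξ ∈ {0,1}^V : p ≠ 0 and e₁ = ⋯ = e_n = 0 at ξ}.

The zero assignment **0** is not in X. For each variable of p, the *unit assignment* that gives 1 to that variable alone is in X.

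In Lemmas 4–6, all tuples, polynomials and formulas are over V.

**Lemma 4.**

(a) *A polynomial in fewer than M variables that vanishes on X is zero.*

(b) *If f = E(a, b, w) vanishes on X, then f = 0 or f = e_i for some i.*

*Proof.* Suppose W ⊆ V contains none of the tuples p, w¹, …, w^n entirely. Then every assignment to W extends to a point of X. To see this, set an unassigned variable of p to 1, assign the rest arbitrarily, and then adjust one variable of each w^i outside W so that e_i = 0. This proves (a). It also proves (b) when the entries of a, b, w do not include an entire w^i, since they are too few to include p.

Suppose these entries include all of w^i. Together with the variables of e_i, they include at most 24 variables outside w^i. So they include neither p nor another w^k entirely. The same extension argument now shows that f vanishes whenever e_i does.

Since M > 12, some variable t of w^i does not occur in a or b. Write f = εt + f₀, where ε ∈ F₂ and f₀ does not involve t. Then f + εe_i does not depend on t, and it vanishes whenever e_i = 0. We can always achieve e_i = 0 by the choice of t. Hence f = εe_i. ∎

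For 0 ≤ i < n, say that a block a has *level* i if ψ(a) = ψ(u^i). Such a block is a permutation of u^i, and its level is unique.

**Lemma 5.** *Suppose E(a, b, w) vanishes on X.*

(a) *If a consists of six distinct variables, then a has some level i. If moreover i+1 < n, then b has level i+1.*

(b) *If b has level i, then i ≥ 1 and a has level i−1.*

*Proof.* First, E(a, b, w) is not the zero polynomial. In case (a) it has degree three. In case (b), the five quadratic monomials of π(b) cannot all be cancelled by the at most two monomials of ψ(a). So E(a, b, w) = e_k for some k, by Lemma 4(b).

Comparing cubic parts gives ψ(a) = ψ(u^{k−1}), so a has level k−1. Then π(b) and π(u^k) have the same quadratic part. If k = n this part is zero, so b does not consist of six distinct variables. If k < n, then b lists the vertices of the same path as u^k, so b is u^k or its reversal. Reversal preserves ψ, so b has level k. Both assertions follow. ∎

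**Lemma 6.** *Let φ have no state variables, and suppose all its constraints hold throughout X. Then all its constraints, except possibly start guards, hold at **0**.*

*Proof.* A constraint involving fewer than K variables omits some variable of p. It holds at the corresponding unit assignment, and hence at **0**. Only launch guards remain.

Suppose the guard of an occurrence launch(p′) fails at **0**. Then no entry of p′ is the constant 1. The guard holds at all K unit assignments, so p′ is a permutation of p. Put m = m(p′).

Call Φ_q(m, r) *proper* if each block of r consists of six distinct variables outside m. The output of this launch gate is proper.

*Step 1: the parent of a node with proper output.* Let a node have proper output Φ_q(m, r). By Lemma 4(a), its demand is the same polynomial. This polynomial has more than two monomials, so it is neither 1 nor of the form ψ(a). The node therefore has a parent, which is an inc, dec, zero or exit gate.

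By Lemma 2(a), the parent belongs to the same state q and carries the same r and m, up to the harmless permutation of m₁, m₂, m₃. It is not an exit gate, because by Lemma 4(a) the exit guard would hold identically, contrary to Lemma 2(b). So the parent is a gate for the instruction at q.

*Step 2: the initial configuration.* The first instruction is an increment, so the parent of the launch gate is inc₁. By Lemma 5(a), the block u(p′) has a level. Its variables lie in p, so this level is 0. Thus u⁰ is a permutation of u(p′) and is disjoint from m. Consequently, every block that has a level consists of six distinct variables outside m.

*Step 3: the run.* Say that a node *represents* (q, c₁, c₂, c₃) if its output is Φ_q(m, r), where r₀ has level 0 and r_j has level c_j for j = 1, 2, 3. Such an output is proper. The launch gate represents the initial configuration.

Suppose a node represents a configuration of the run. By Step 1, there are three possibilities for its parent.

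- The parent is inc_q. Then c_j + 1 < n by the choice of n, and the new block has level c_j + 1 by Lemma 5(a).
- The parent is dec_q. Then c_j ≥ 1, and the new block has level c_j − 1, by Lemma 5(b).
- The parent is zero_q. Then r_j = r₀ as tuples by Lemma 4(a), so c_j = 0.

In each case the parent exists and represents the next configuration of the run. This gives an infinite ascending path in a finite tree, a contradiction. ∎

For ξ ∈ {0,1}^V, let v_ξ be the valuation that assigns ∗ where ξ is 1 and ⊥ where ξ is 0. No formula with a state variable is true under v_ξ, since demands are bits.

*Proof of Theorem A(2).* Take new variables x and z, and put

β(z) = step(… step(start(z, p); u⁰, u¹, w¹) …; u^{n−1}, u^n, w^n),

α = mark(x) ∧ β(x).

All links of β hold identically. So β(z) is true exactly when all e_i vanish and either z has mark 0 or p ≠ 0. Likewise, α is true exactly when x = ∗ and the marks of V lie in X. Thus α is satisfiable, α ⊨ β(z), and the shared variables are V.

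Let φ be a consequence of α over V. It is true under v_ξ for every ξ ∈ X. Hence it has no state variables, and its constraints hold throughout X. By Lemma 6, all its constraints other than start guards hold at **0**. Its start guards also hold at **0**, because each trigger is a variable or is frozen to 0.

So every consequence of α over V is true under v_**0**. But β(z) is not true under v_**0** extended by z = ∗. This completes the proof of Theorem A. ∎

## 5. The product property: proof of Theorem B

Add a fifth value ½ with mark 0, and put S = {1} and T = {½, 1}. Modify the gates as follows.

- The gate start loses its trigger. Its guard is p ≠ 0, and it returns ½ instead of ⊥ when this guard fails.
- A gate with one state slot returns ½ whenever its state argument is ½.
- The value of a ∧ b is min(a, b) if a, b ∈ T, and ⊥ otherwise.

A formula still has value 1 exactly when all its constraints hold. Lemmas 3 and 6 remain valid, since their proofs make no use of start guards. A formula with no start gates and no state variables never takes the value ½. A state argument ⊥ always produces ⊥.

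**If P halts, the product property fails.** Let γ be the formula β of §4.4 with its trigger deleted. It has value 1 exactly when the marks lie in X. Hence

γ ⊨_ST mark(p₁), …, mark(p_K).

Suppose φ is a connecting formula. Substituting a constant for any other variables, we may assume φ is over V. It has value 1 under v_ξ for all ξ ∈ X. So it has no state variables, and by Lemma 6 only its start guards can fail at **0**.

By induction on the tree, each node then has either its output or ½ as its value under v_**0**. Thus v_**0**(φ) ∈ T. But every mark(p_i) has value ⊥ under v_**0**, a contradiction.

**If P does not halt, the product property holds.** Suppose Γ ⊨_ST Δ. Let γ be the conjunction of Γ, or constant truth if Γ is empty. Let φ be the conjunction of γ with the following formulas:

1. tests expressing all links of gates in γ, and all its guards other than start and launch guards;
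2. for any two occurrences of the same state variable in γ, a test saying that their demands agree;
3. a certificate from Lemma 3 for each start gate in γ.

The conditions in 1 and 2 involve fewer than K variables, so these tests exist. If γ has value 1, so does every added conjunct. Hence Γ ⊨_S φ.

Now suppose v(φ) ∈ T. The added conjuncts cannot take the value ½, so they all have value 1. Also v(γ) ∈ T, so no node of γ has value ⊥. It follows that the launch guards of γ hold, and that each occurrence of a state variable has either its demand or ½ as its value. The start guards hold by Lemma 3(a), and all remaining constraints hold by 1.

Obtain v′ from v by resetting each state variable of γ that has value ½ to its demand. This is well defined by 2, and it changes no marks. All constraints of γ hold under v′, so v′(γ) = 1. Therefore v′(δ) ∈ T for some δ ∈ Δ.

Finally, for every formula θ,

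if v′(θ) ≠ ⊥, then v(θ) ∈ {v′(θ), ½}.

This is clear for variables and for gates without state slots. For any other gate, the state arguments are not ⊥ under v′. By induction, each is unchanged or is ½ under v, and the claim follows from the last two modifications above.

Applying this to δ gives v(δ) ∈ T. Hence φ ⊨_T Δ, and Theorem B is proved. ∎

## 6. A disjunction restores decidability

Consider the following conditions on (**A**, S, T).

- **(Const)** There are a variable-free formula with value in S and one with value outside T.
- **(And)** Some binary term ∧ has its value in S when both arguments are in S, and outside T when either argument is outside T.
- **(Or)** Some binary term ∨ has its value in S when either argument is in S, and outside T when both arguments are outside T.

The structures in Theorems A and B satisfy (Const) and (And). Complementing the designated set reverses consequence between single formulas, so interpolation is also undecidable for four-valued matrices satisfying (Const) and (Or). With all three conditions, the variable-identification method of Baaz and Lolić [1] can be adapted.

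**Theorem D.** *Suppose |A| = k and all three conditions hold. If the product property fails, it fails for an inference with at most k² variables. If split interpolation fails, it fails for an inference with at most k² + 2k variables. Both properties are therefore decidable under these conditions.*

*Proof.* Consider a valid inference Γ ⊨_ST Δ. Let Y be the set of all its variables in the product case, and the set of shared variables in the interpolation case. By (Const), a connecting formula can be taken over Y in the product case as well.

Let U be the set of valuations of the inference's variables that send Γ into S. Let W be the set of those that send all of Δ outside T. Call (u, v) ∈ U × W *separable* if some formula φ_{uv} over Y has u(φ_{uv}) ∈ S and v(φ_{uv}) ∉ T. If all pairs are separable, then

⋁_{u∈U} ⋀_{v∈W} φ_{uv}

is a connecting formula over Y, with (Const) supplying empty conjunctions and disjunctions. So any counterexample has an inseparable pair (u, v).

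Identify variables y ∈ Y that have the same pair (u(y), v(y)). Outside Y, identify premise variables with the same u-value, and conclusion variables with the same v-value. In each case use a member of the class as its representative. The resulting inference is valid and has at most the stated number of variables. Its premises keep their values under u, and its conclusions keep their values under v. A connecting formula over Y for it would therefore separate (u, v), so it is still a counterexample.

Over a fixed finite set of variables, one can compute all pairs consisting of the function defined by a formula and the set of variables occurring in it. This leaves finitely many inferences to check. ∎

For the setting of [3] this yields an explicit classification. On {0, ½, 1}, define three binary relations:

R₁ = {(0,0), (1,1), (½,0), (½,1)},

R₂ = R₁ ∪ {(½,½)},

R₃ = R₂ ∪ {(0,½), (1,½)}.

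Thus R₂ is the information order and R₃ is compatibility. A relation is *invariant* if every connective preserves it.

**Corollary E.** *Let **A** expand the Strong Kleene connectives ¬, ∧, ∨, 0, 1 by arbitrary further connectives, with S = {1} and T = {½, 1}. The product property fails exactly when R₃ is invariant and neither R₁ nor R₂ is invariant.*

*Proof.* For valuations u, v, let R(u,v) be the set of all pairs (u(φ), v(φ)). It is an invariant relation.

Suppose the product property fails, and take an inseparable (u, v) ∈ U × W as above. There is no valuation w with both R(u,w) ⊆ R₂ and R(v,w) ⊆ R₂, since such a w would refute the inference.

Inseparability and negation give R(u,v) ⊆ R₃. Since w = v is excluded, R(u,v) contains (1,½) and (0,½). Since w = u is excluded, it contains (½,1) and (½,0). Using ∧ and the constants, we get R(u,v) = R₃, so R₃ is invariant.

Choose a {0,1}-valued w that lies above both u and v in the information order on variables. If R₁ or R₂ were invariant, this w would be of the excluded kind.

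Conversely, suppose R₃ is invariant and the product property holds. On two variables (x, y), let u = (½, 1) and v = (1, ½). Up to equivalence, let Γ consist of all formulas in x, y with u-value 1, and let Δ consist of all those with v-value 0. Invariance of R₃ rules out a connecting formula, so some valuation w refutes Γ ⊨_ST Δ.

Since y ∈ Γ and ¬x ∈ Δ, we have w = (1,1). Hence R₁ ⊆ R(u,w). Every formula with u-value 1 has w-value 1, so by negation R(u,w) ⊆ R₂. Thus R(u,w) is R₁ or R₂, and one of them is invariant. ∎

For example, add a single connective f with f(½) = 1 and f(0) = f(1) = ½. Then f(x), y ⊨_ST ¬x, ¬f(y) is valid and has no connecting formula.

## 7. What remains open

The proofs do not settle interpolation for arbitrary three-valued matrices, or the product property for arbitrary tables with three or four values. Theorem C concerns the quasivariety generated by a finite algebra. It does not settle deductive interpolation for the generated variety, or the amalgamation property for either class.
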